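\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newcommand{\E}{\mathbf{E}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Sph}{\mathbf{S}}
\newcommand{\CP}{\mathbf{CP}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\OO}{\mathfrak{O}}
\newcommand{\Otop}{\mathscr{O}^{\mathrm{top}}}
\newcommand{\BT}{\mathrm{BT}}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\wL}{\widetilde{\Lambda}}
\newcommand{\mm}{/\!\!/}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\colim}{colim}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
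\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{informal}{Lurie's theorem (informal)}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{mydef}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{construction}[theorem]{Construction}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{On Lurie's theorem without finiteness hypotheses}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lurie's theorem attaches even periodic $\E_\infty$-rings to one-dimensional $p$-divisible groups whose classifying map is formally \'etale and satisfies several finiteness conditions. We prove it over every complete ring for which the cotangent complex of the classifying map vanishes, with no finiteness condition on the ring. For Noetherian rings this hypothesis is just formal \'etaleness. In general, formal \'etaleness is not enough: at every prime and height we construct a formally \'etale, Landweber exact example which is realised by no $\E_\infty$-ring. We also show that vanishing of the cotangent complex does not force Landweber exactness.
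\end{abstract}

\tableofcontents

\addcontentsline{toc}{section}{Introduction}
\section*{Introduction}

Lubin--Tate theories, topological modular forms and topological automorphic forms can all be obtained, after $p$-completion, from the following principle.

\begin{informal}
Let $\G$ be a one-dimensional $p$-divisible group over a $p$-adic formal Deligne--Mumford stack. If its classifying map is formally \'etale, then the structure sheaf refines to a sheaf of even periodic, Landweber exact $\E_\infty$-rings with formal group $\G^\circ$.
\end{informal}

A precise Noetherian statement appears in \cite[Th.8.1.4]{taf}. Davies \cite{davies} gave a proof for stacks which are locally Noetherian, quasi-compact and quasi-separated, have perfect residue fields at closed points, and have almost perfect cotangent complex over the moduli stack. It rests on Lurie's analysis of universal deformations over $F$-finite Noetherian rings \cite[Th.6.4.6]{ec2}, where imperfect residue fields are already allowed.

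Some non-Noetherian cases are known. Lurie treats formal groups of exact height $n$ over perfect rings \cite[\S5]{ec2}. Recently, Barthel, Mann, Ray, Schlank, Senger, Weinstein and Zhou \cite[\S4]{bmr} extended his construction to an axiomatised class of ``Kalypto--Noetherian'' pairs, designed to contain rings of continuous functions on profinite sets.

One would like to delete all finiteness hypotheses from the informal statement. We show that this is possible if formal \'etaleness is read in the derived sense, and impossible if it is read in the classical sense. Following Lau \cite[\S1.1]{lau}, we call a map \emph{quasi-\'etale} if its algebraic cotangent complex vanishes.

\begin{thmA}
Let $R$ be any ring which is derived complete for a finitely generated ideal containing $p$. Let $\G$ be a one-dimensional $p$-divisible group over $R$ whose classifying map from $\Spf R$ is quasi-\'etale. Then there is an even, weakly $2$-periodic $\E_\infty$-ring with $\pi_0=R$ and formal group $\G^\circ$. It is functorial, satisfies descent, and has a universal property. If $R$ is Noetherian, then formally \'etale implies quasi-\'etale and Landweber exact.
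\end{thmA}

\begin{thmB}
At every prime $p$ and height $n\geq1$:
\begin{enumerate}
\item there is a formally \'etale, Landweber exact pair $(R,\G)$ such that no even, weakly $2$-periodic $\E_\infty$-ring has $\pi_0=R$ and formal group $\G^\circ$;
\item there is a quasi-\'etale pair $(R,\G)$ which is not Landweber exact.
\end{enumerate}
\end{thmB}

The precise statements are Theorems \ref{main} and \ref{counter}. The recipe for the $\E_\infty$-ring in Theorem A is Lurie's: take the orientation classifier of the universal spectral deformation. What is new is the computation of its homotopy groups. The Noetherian proof passes to completed local rings, which is useless in general. We instead show that one spectral Lubin--Tate ring, with its $p$-adic topology, is a flat cover of the spectral moduli stack, and we descend the Whitehead tower of Morava $E$-theory along this cover. Flat presentations of the classical stack go back to Lau \cite{lau}.

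The rings in Theorem B combine two known constructions. One is Gabber's imperfect ring with trivial cotangent complex, written up by Bhatt \cite{bhatt}. The other is the face ring of a coloured simplicial complex, as studied by Reisner \cite{reisner} and Stanley \cite{stanley}. The obstruction in part 1 comes from the $p$-th power map of $\CP^p$. It differs from the obstructions to spherical lifts given by Frobenius lifts, as in \cite{szaf}: for $n=1$ our ring is a torsion-free $\delta$-ring.

We do not classify the individual formally \'etale pairs which can be realised. Nor do we prove uniqueness of the sheaf after its oriented $p$-divisible group is forgotten.

\subsection*{Outline}
We state the results in \S\ref{sec:statement}. Universal spectral deformations are built in \S\ref{sec:def} and the flat cover in \S\ref{sec:cover}. Theorem A is proved in \S\ref{sec:sheaf} and \S\ref{sec:noeth}, and Theorem B in \S\ref{sec:counter}. Some applications follow in \S\ref{sec:app}.

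\addcontentsline{toc}{section}{Conventions}
\section*{Conventions}

Fix a prime $p$ and an integer $n\geq1$. We use the language of \cite{ha,sag,ec2}. A \emph{ring} is discrete and commutative. Tensor products and completions are derived. We write $R/I$ for an ordinary quotient and $N\mm(x_1,\dots,x_r)$ for an iterated cofibre.

\subsection*{Completions}
An \emph{adic} ring or $\E_\infty$-ring is one equipped with a finitely generated ideal of $\pi_0$, containing $p$, for which it is complete. A map is \emph{continuous} if it sends the first ideal into the radical of the second.

Let $B$ be a connective $\E_\infty$-ring and $I=(x_1,\dots,x_r)\subseteq\pi_0B$. We use the following facts; see \cite[\S7.3]{sag} for the first two.
\begin{itemize}
\item[(C1)] If $N$ is a bounded below $B$-module, then $N^\wedge_I$ is $c$-connective if and only if $N\otimes_B\pi_0B/I$ is. If these vanish we call $N$ \emph{$I$-acyclic}. A map with $I$-acyclic cofibre is an \emph{$I$-adic equivalence}.
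\item[(C2)] Completion preserves limits and connectivity, and sends $m$-truncated modules to $(m+r)$-truncated ones. Equivalences of complete modules are detected by $-\mm(x_1,\dots,x_r)$.
\item[(C3)] Let $C$ be a connective $B$-module with $C\otimes_B\pi_0B/I$ flat over $\pi_0B/I$. If each homotopy group of a $B$-module $N$ is killed by a power of $I$, then $\pi_*(C\otimes_BN)$ is the ordinary tensor product of $\pi_0C$ and $\pi_*N$ over $\pi_0B$. (Filter $N$ by its truncations and their homotopy groups by powers of $I$.)
\end{itemize}

\subsection*{Cotangent complexes}
We write $L$ for the cotangent complex of $\E_\infty$-rings and $L^\alg$ for that of Andr\'e and Quillen. For connective $B$, the module $L_{\pi_0B/B}$ is $2$-connective. A map of connective $\E_\infty$-rings which is bijective on $\pi_0$ is an equivalence if and only if its cotangent complex vanishes \cite[Cors.7.4.3.2 \& 7.4.3.4]{ha}.

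\subsection*{Moduli of $p$-divisible groups}
Let $\M$ be the functor on connective $\E_\infty$-rings classifying $p$-divisible groups of height $n$, and $\M^\heartsuit$ its restriction to rings. It is cohesive and nilcomplete, and has a $(-1)$-connective cotangent complex which is almost perfect over rings where $p$ is nilpotent. Over a complete connective $B$, groups over $\Spec B$ and over $\Spf B$ agree \cite[Prs.3.2.2 \& 3.2.5]{ec2}.

A $p$-divisible group $\G$ over a $p$-complete $B$ has an identity component $\G^\circ$. If this is one-dimensional, we write $\omega$ for its dualising line and $\OO(B)$ for its orientation classifier. The latter commutes with base change and is complex periodic. It carries an equivalence between $\G^\circ$ and the Quillen formal group, and hence an equivalence $\omega\otimes_B\OO(B)\simeq\Sigma^{-2}\OO(B)$ \cite[\S4.3]{ec2}.

We have $\M^\heartsuit=\lim_m\BT_m$, where $\BT_m$ is the stack of truncated Barsotti--Tate groups of level $m$ and height $n$. Each $\BT_m$ is a smooth algebraic stack over $\Z$ with affine diagonal, and the maps $\BT_{m+1}\to\BT_m$ are smooth and surjective; see \cite[Th.4.4]{illusie} and \cite[\S1.3]{lau}.

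\section{The statement of the theorems}\label{sec:statement}

\begin{notation}
Fix an $\E_\infty$-ring $A$ which is flat over $\Sph$, so $A_0=\pi_0A$ is torsion-free, and put $\Y=\M\times\Spec A$. The main case is $A=\Sph$. We allow others in order to include the base rings of \cite{davies}.
\end{notation}

\begin{mydef}
A \emph{triple} $x=(R,I,\G)$ is an adic $A_0$-algebra $(R,I)$ with a one-dimensional $p$-divisible group $\G$ of height $n$. A morphism $x\to x'$ is a continuous $A_0$-algebra map $f$ together with an isomorphism $f^*\G\simeq\G'$.

A triple is \emph{formally \'etale} if $\Spf R\to\Y^\heartsuit$ has the unique lifting property for square-zero extensions of rings. Here $(\Spf R)(T)$ is the set of maps $R\to T$ killing a power of $I$. A triple is \emph{quasi-\'etale} if the complex
\[\LL_x=\colim_m L^\alg_{\Spec R/(\BT_m\times\Spec A_0)}\]
is $I$-acyclic.
\end{mydef}

As the $\BT_m$ are smooth, there is a fibre sequence
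\begin{equation}\label{KS}
\ell_x\longrightarrow L^\alg_{R/A_0}\longrightarrow\LL_x
\end{equation}
in which $\ell_x$ has Tor-amplitude in homological degrees $[-1,0]$. We call the first map the Kodaira--Spencer map.

\begin{theorem}\label{main}
There is a functor $\Otop$ from quasi-\'etale triples to $\E_\infty$-$A$-algebras such that $E=\Otop(R,I,\G)$ has the following properties.
\begin{enumerate}
\item $E$ is complex periodic and $I$-complete.
\item The odd homotopy groups of $E$ vanish, and naturally $\pi_0E\simeq R$ and $\pi_{2k}E\simeq\omega_\G^{\otimes k}$.
\item The classical Quillen formal group of $E$ is naturally isomorphic to $\G^\circ$.
\item For each adic $\E_\infty$-$A$-algebra $(F,J)$, the space of continuous $A$-algebra maps $E\to F$ is naturally the space of oriented $p$-divisible groups $\mathbf H$ over $F$ equipped with a morphism of triples $(R,I,\G)\to(\pi_0F,J,\mathbf H_{\pi_0F})$.
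\item $\Otop$ preserves finite products. If $x\to x^\bullet$ is an augmented cosimplicial quasi-\'etale triple with $R\simeq\Tot R^\bullet$ as spectra, then $E\simeq\Tot\Otop(x^\bullet)$.
\end{enumerate}
Every quasi-\'etale triple is formally \'etale. If $R$ and $A_0$ are Noetherian, then the converse holds, and $E$ is Landweber exact.
\end{theorem}

\begin{cor}\label{stacks}
Let $\mathfrak X\to\Y$ be a map from a formal Deligne--Mumford stack, all of whose affine \'etale charts are given by quasi-\'etale triples. Then $\mathscr O_{\mathfrak X}$ refines functorially to an \'etale hypersheaf of $\E_\infty$-rings with the above properties on affines. If $A_0$ is Noetherian, this applies to every locally Noetherian $p$-adic formal stack with a formally \'etale one-dimensional $p$-divisible group. On the site of \cite{davies} it recovers the sheaf constructed there.
\end{cor}

The condition on the dimension, needed for orientations to exist, is left implicit in the statement in \cite{davies}. The next theorem shows that in Theorem \ref{main} we can neither weaken the hypothesis to formal \'etaleness nor add Landweber exactness to the general conclusion.

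\begin{theorem}\label{counter}
Let $A=\Sph$.
\begin{enumerate}
\item There is a formally \'etale triple $(R,(p),\G)$ with $\G^\circ$ Landweber exact, for which there is no even, weakly $2$-periodic $\E_\infty$-ring $F$ with an isomorphism $\pi_0F\simeq R$ identifying its classical Quillen formal group with $\G^\circ$.
\item There is a quasi-\'etale triple $(R,(p),\G)$ such that $R$ has nonzero $p$-torsion.
\end{enumerate}
\end{theorem}

\section{Universal spectral deformations}\label{sec:def}

We first compare the two kinds of cotangent complex.

\begin{lemma}\label{compare}
Let $S\to S'\to T$ be maps of rings. The modules $L_{S'/S}\otimes_{S'}T$ and $L^\alg_{S'/S}\otimes_{S'}T$ have the same $\pi_0$ and $\pi_1$, and one vanishes if and only if the other does.
\end{lemma}

\begin{proof}
The first claim follows from \cite[Pr.25.3.5.1]{sag}. For the second, form $H=T\otimes_{T\otimes_SS'}T$, which is the same in simplicial rings and in $\E_\infty$-rings. We have $\pi_0H=T$, and in either theory $L_{H/T}\otimes_HT\simeq\Sigma(L_{S'/S}\otimes_{S'}T)$. So each vanishing statement is equivalent to $T\to H$ being an equivalence, by \cite[Cor.7.4.3.4]{ha} and \cite[Cor.25.3.6.6]{sag} respectively.
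\end{proof}

\begin{lemma}\label{lift}
Let $\mathcal Z$ be $\Y$, $\M$ or $\Spec\Sph$. Let $\Spec B\to\mathcal Z$ be a map with $B$ connective and $L_{B/\mathcal Z}$ $I$-acyclic. Then maps out of $B$ over $\mathcal Z$ lift uniquely, up to contractible choice, along square-zero extensions by $I$-complete modules. They also lift uniquely along $C\to\pi_0C$ whenever $C$ is connective and complete for the image of $I$.
\end{lemma}

\begin{proof}
The obstruction to lifting along an extension by $N$ lies in $\Map_B(L_{B/\mathcal Z},\Sigma N)$, and the lifts are its nullhomotopies. This space is contractible if $N$ is $I$-complete. For the second claim use the Postnikov tower of $C$, the completeness of each $\pi_kC$, and the nilcompleteness of $\mathcal Z$.
\end{proof}

The next construction follows the method of \cite[\S18.2]{sag}. The point is that $2$-connectivity makes finiteness unnecessary.

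\begin{prop}\label{univ}
Let $(R,I,\G)$ be a triple such that $L_{R/\Y}\otimes_RR/I$ is $2$-connective. Then $\Spec R\to\Y$ extends to a map $\Spec B\to\Y$, where $B$ is connective and $I$-complete, $\pi_0B=R$, and $L_{B/\Y}$ is $I$-acyclic.
\end{prop}

\begin{proof}
We build a tower $R=B_0\leftarrow B_1\leftarrow\cdots$ of complete connective $\E_\infty$-rings over $\Y$, with $\pi_0B_j=R$, such that $K_j=(L_{B_j/\Y})^\wedge_I$ is $(j+2)$-connective. For $j=0$ this holds by (C1).

Given $B_j$, put $c=j+2$. The completion map $L_{B_j/\Y}\to K_j$ classifies a square-zero extension $B_{j+1}\to B_j$ with cofibre $K_j$, together with an extension of the map to $\Y$. It factors as
\[L_{B_j/\Y}\xrightarrow{\ \alpha\ }L_{B_j/B_{j+1}}\xrightarrow{\ \beta\ }K_j.\]
By \cite[Th.7.4.3.1]{ha}, the canonical map $\epsilon\colon B_j\otimes_{B_{j+1}}K_j\to L_{B_j/B_{j+1}}$ has $2c$-connective fibre. The composite $\beta\epsilon$ is left inverse to the unit $K_j\to B_j\otimes_{B_{j+1}}K_j$, whose cofibre $K_j\otimes_{B_{j+1}}K_j$ is $2c$-connective. Hence the fibre of $\beta$ is $2c$-connective.

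After completion $\beta\alpha$ is the identity. So the completed cofibre of $\alpha$, which is $\Sigma(B_j\otimes_{B_{j+1}}L_{B_{j+1}/\Y})^\wedge_I$, is $2c$-connective. By (C1), $K_{j+1}$ is $(2c-1)$-connective, and $2c-1\geq c+1$.

Put $B=\lim B_j$. The fibre of $B\to B_j$ is $(j+1)$-connective, so nilcompleteness gives a map $\Spec B\to\Y$. Moreover $L_{B_j/B}$ is $(j+2)$-connective, so $L_{B/\Y}\otimes_BR/I$ is $(j+1)$-connective for every $j$.
\end{proof}

\section{A flat cover of the moduli stack}\label{sec:cover}

Fix a connected one-dimensional $p$-divisible group $\Gamma$ of height $n$ over $\F_p$. Our only chromatic input is the following.

\begin{theorem}[{Lurie \cite[Ths.3.1.15, 3.4.1 \& 6.4.6]{ec2}}]\label{LT}
The spectral deformation ring $\wL$ of $\Gamma$ is a connective, Noetherian, complete local $\E_\infty$-ring whose $\pi_0$ is the Lubin--Tate ring $\Lambda=\Z_p[[u_1,\dots,u_{n-1}]]$. The module $L_{\wL/\M}$ is acyclic for the maximal ideal. The orientation classifier $E_n=\OO(\wL)$ is even, with $\pi_0E_n=\Lambda$.
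\end{theorem}

\begin{lemma}\label{padic}
The module $L_{\wL/\M}$ is $(p)$-acyclic.
\end{lemma}

\begin{proof}
The module $L_{\wL/\M}\otimes_{\wL}\Lambda/p$ is the fibre of $L_{(\Lambda/p)/\M}\to L_{(\Lambda/p)/\wL}$. The source is almost perfect, since $\Lambda/p$ is Noetherian and $F$-finite \cite[Pr.3.2.5, \S3.3 \& Th.3.5.1]{ec2}. The target is almost perfect by \cite[Pr.7.2.4.31 \& Th.7.4.3.18]{ha}. Now apply Nakayama's lemma.
\end{proof}

The diagonal of $\M$ is affine. Indeed, a $p$-divisible group over $B$ is determined by a diagram of finite flat $B$-algebras indexed by finite abelian $p$-groups \cite[\S6.5]{ec1}. The functor of isomorphisms between two groups is therefore a limit of functors $B'\mapsto\Map_{\mathrm{CAlg}_B}(B_1,B'\otimes_BB_2)$ with $B_2$ finite flat. These are accessible and preserve limits, so they are corepresentable on connective $B$-algebras.

\begin{notation}
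For a connective $B$ with a map $\Spec B\to\M$, define $B^\natural$ by
\[\Spec B^\natural=\Spec B\times_\M\Spec\wL.\]
For a ring $R$ put $R^\sharp=\pi_0R^\natural$. Thus $R^\sharp=\colim_mR^\sharp_m$, where $\Spec R^\sharp_m$ is the classical fibre product $\Spec R\times_{\BT_m}\Spec\Lambda$.
\end{notation}

\begin{prop}\label{cover}
\begin{enumerate}
\item For every ring $R$ over $\M$, the map $R\to R^\sharp$ is flat. It is faithfully flat if $R$ is part of a triple.
\item If $p$ is nilpotent in $\pi_0B$, then $B\to B^\natural$ is flat. For every ring $R$ over $\M$, the map $R^\natural\to R^\sharp$ is a $(p)$-adic equivalence.
\item For a triple $x$ we have $\LL_x\otimes_RR^\sharp\simeq L^\alg_{R^\sharp/\Lambda\otimes A_0}$.
\end{enumerate}
\end{prop}

\begin{proof}
The map $\M^\heartsuit\to\BT_m$ is formally smooth, so $\Lambda$ is a versal ring for $\BT_m$ at $\Gamma[p^m]$. Versal rings are flat over the stack; see the section on versal rings in the chapter ``The geometry of algebraic stacks'' of \cite{stacksproject}. Thus $\Spec\Lambda\to\BT_m$ is flat. It follows that each $R^\sharp_m$ is flat over $R$, and part 3 is flat base change followed by a colimit.

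Over an algebraically closed field of characteristic $p$, a one-dimensional $p$-divisible group of height $n$ is determined by the height $h\in[1,n]$ of its identity component. Every such $h$ occurs on $\Spec\Lambda/p$. So if $R$ is part of a triple, every point of $\Spec R/p$ lifts to $\Spec R^\sharp$. As $p$ lies in the Jacobson radical of $R$, this proves part 1.

For part 2, flatness can be checked after base change to $\pi_0B/p$, so let $B=T$ be an $\F_p$-algebra. The complex $L^\alg_{(\Lambda/p)/\F_p}$ is free in degree zero and $\BT_m$ is smooth. Hence the cotangent complex of $\Spec\Lambda/p\to\BT_m\times\Spec\F_p$ has Tor-amplitude at most $1$. By flat base change and passage to the colimit, $L^\alg_{T^\sharp/T}$ is $1$-truncated.

On the other hand, $L_{T^\natural/T}=0$ by Lemma \ref{padic}, so $L_{T^\sharp/T}\simeq L_{T^\sharp/T^\natural}$ is $2$-connective. Lemma \ref{compare} now shows first that $L^\alg_{T^\sharp/T}=0$, and then that $L_{T^\sharp/T^\natural}=0$. Therefore $T^\natural\simeq T^\sharp$, which is flat over $T$. Finally, for a ring $R$ we get $R^\natural\otimes_RR/p\simeq(R/p)^\sharp\simeq R^\sharp\otimes_RR/p$.
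\end{proof}

\begin{cor}\label{twoconn}
Let $x$ be a triple and $T$ a ring under $R/I$. Then $L_{R/\Y}\otimes_RT$ is $2$-connective if and only if $\LL_x\otimes_RT$ is. In particular, quasi-\'etale triples are formally \'etale.
\end{cor}

\begin{proof}
We may extend scalars along the faithfully flat map $T\to T^\sharp$. By Proposition \ref{cover}, the two modules become the base changes of $L_{R^\sharp/\wL\otimes A}$ and $L^\alg_{R^\sharp/\Lambda\otimes A_0}$. As $A$ is flat, $\Lambda\otimes A=\Lambda\otimes A_0$ is the zeroth truncation of $\wL\otimes A$. So the map $L_{R^\sharp/\wL\otimes A}\to L_{R^\sharp/\Lambda\otimes A_0}$ has $2$-connective fibre, and Lemma \ref{compare} applies. The last claim follows because $\Map_R(L_{R/\Y},\Sigma N)$ is then contractible for every discrete $N$ killed by a power of $I$.
\end{proof}

\section{The sheaf $\Otop$ and its homotopy groups}\label{sec:sheaf}

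\begin{mydef}
Let $x=(R,I,\G)$ be quasi-\'etale. By Corollary \ref{twoconn}, Proposition \ref{univ} provides a ring $B$ with a $p$-divisible group. Put $\Otop(x)=E=\OO(B)^\wedge_I$.
\end{mydef}

A continuous $A$-algebra map $E\to F$ is a continuous $A$-algebra map $B\to\tau_{\geq0}F$ together with an orientation of the resulting group over $F$. Lemma \ref{lift} turns this description into property 4 of Theorem \ref{main}. The functor described there depends functorially on $x$, so the Yoneda lemma makes $\Otop$ a functor. Property 1 is clear. The main point is the following.

\begin{prop}\label{even}
The ring $E$ is even, and $R=\pi_0B\to\pi_0E$ is an isomorphism.
\end{prop}

\begin{proof}
Let $\Spec U^\bullet$ be the \v Cech nerve of $\Spec\wL\to\M$, and $\Spec C^\bullet$ its base change to $\Spec B$. Thus $C^\bullet$ is an algebra over $U^\bullet$ and over $B$. We have $C^q=(B^\natural)^{\otimes_B(q+1)}$, and also $C^q=B^\natural\otimes_{\wL}U^q$ using the zeroth vertex. Let $r$ be the number of generators of $I$.

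\medskip\noindent\emph{Step 1: the universal case.}
By Proposition \ref{cover}, the truncation
\begin{equation}\label{Uq}
U^q\otimes_{\wL}\Lambda=(\Lambda^\natural)^{\otimes_\Lambda q}\longrightarrow(\Lambda^\sharp)^{\otimes_\Lambda q}=\pi_0U^q
\end{equation}
is a $(p)$-adic equivalence, and its target is flat over $\Lambda$. Define a cosimplicial ring by
\[E^q=\OO\big((U^q)^\wedge_p\big)^\wedge_p\simeq(U^q\otimes_{\wL}E_n)^\wedge_p.\]
By Theorem \ref{LT} and (C3), $E^q\mm p$ is even with $\pi_0=\pi_0U^q/p$. As $E^q$ is $p$-complete, it is even with $p$-torsion-free homotopy groups, and $\pi_0U^q\to\pi_0E^q$ is a $(p)$-adic equivalence.

\medskip\noindent\emph{Step 2: the truncation $C^q\otimes_{U^q}\pi_0U^q\to\pi_0C^q$ is an $I$-adic equivalence.}
For $q=0$ this is the map $D=B^\natural\otimes_{\wL}\Lambda\to R^\sharp$. The module $L_{D/\Lambda\otimes A}\simeq D\otimes_BL_{B/\Y}$ is $I$-acyclic by the choice of $B$. The module $L_{R^\sharp/\Lambda\otimes A}$ is $I$-acyclic by Proposition \ref{cover}(3) and Lemma \ref{compare}, because $x$ is quasi-\'etale. Hence $L_{R^\sharp/D}$ is $I$-acyclic.

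Put $T=R^\sharp/IR^\sharp$. Then $T\to T\otimes_DR^\sharp$ is bijective on $\pi_0$ and has vanishing cotangent complex, so it is an equivalence. This is the claim for $q=0$.

For general $q$, consider the zigzag
\[C^q\otimes_{U^q}\pi_0U^q\longleftarrow C^q\otimes_{B^\natural}D\longrightarrow C^q\otimes_{B^\natural}R^\sharp\longleftarrow C^q\otimes_{B^\natural}R^\natural=(R^\natural)^{\otimes_R(q+1)}\longrightarrow\pi_0C^q\]
of algebras over $\pi_0C^q=(R^\sharp)^{\otimes_R(q+1)}$. The first map is a $(p)$-adic equivalence by \eqref{Uq}. The second is an $I$-adic equivalence by the case $q=0$. The last two are $(p)$-adic equivalences by Proposition \ref{cover}(2). As $p\in I$, the claim follows.

\medskip\noindent\emph{Step 3: descent.}
Base change for orientation classifiers gives equivalences of cosimplicial $B$-algebras
\[(C^\bullet\otimes_{U^\bullet}E^\bullet)^\wedge_I\simeq\OO\big((C^\bullet)^\wedge_I\big)^\wedge_I\simeq(C^\bullet\otimes_BE)^\wedge_I.\]
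We claim that the totalisation is $E$. By (C2) it suffices to prove that $N\simeq\Tot(C^\bullet\otimes_BN)$ for $N=E\mm(x_1,\dots,x_r)$, where the $x_i$ generate $I$. By (C3) and Proposition \ref{cover},
\[\pi_*(C^\bullet\otimes_BN)\simeq(R^\sharp)^{\otimes_R(\bullet+1)}\otimes_R\pi_*N.\]
This is a resolution of $\pi_*N$ by faithful flatness, which proves the claim.

\medskip\noindent\emph{Step 4: the filtration.}
For $k\in\Z$ put
\[F_k^\bullet=(C^\bullet\otimes_{U^\bullet}\tau_{\geq2k}E^\bullet)^\wedge_I,\qquad F_k=\Tot F_k^\bullet.\]
By Step 3 the $F_k$ form a tower mapping to $E$. The orientation identifies $\pi_{2k}E^\bullet$ with $\omega^{\otimes k}\otimes\pi_0E^\bullet$, and over $(C^\bullet)^\wedge_I$ the line $\omega$ is pulled back from $B$. So Steps 1 and 2 give
\[F_k^\bullet/F_{k+1}^\bullet\simeq\Sigma^{2k}\,\omega_\G^{\otimes k}\otimes_R\big((R^\sharp)^{\otimes_R(\bullet+1)}\big)^\wedge_I.\]
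Completion commutes with totalisation and $R$ is complete. Faithfully flat descent therefore gives
\[F_k/F_{k+1}\simeq\Sigma^{2k}\omega_\G^{\otimes k}.\]
Each $F_k^q$ is $2k$-connective, so $\lim_kF_k=0$. Hence the homotopy of $F_k$ is $\omega_\G^{\otimes j}$ in each degree $2j\geq2k$, and zero otherwise.

It remains to compare $F_k$ with $E$. By (C2), $F_j^q/F_{j+1}^q$ is $(2j+r)$-truncated. So
\[(C^q\otimes_{U^q}\tau_{<2k}E^q)^\wedge_I\simeq\big(\colim_{j\to-\infty}F_j^q/F_k^q\big)^\wedge_I\]
is $(2k+2r)$-truncated, and the same holds for its totalisation $E/F_k$. Thus $\pi_iF_k\to\pi_iE$ is an isomorphism for $k\ll i$, and $E$ is even. The unit $B\to E$ factors through $F_0$, and $B\to F_0/F_1\simeq R$ is the truncation. This gives the statement about $\pi_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, parts 1--5]
Parts 1 and 4 were noted above. Parts 2 and 3 follow from Proposition \ref{even} and the tautological orientation over $E$. They are natural because the maps $\Otop(x)\to\Otop(x')$ respect the oriented $p$-divisible groups.

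For part 5, products are handled by part 2. Also $\pi_{2k}\Otop(x^\bullet)=\omega_\G^{\otimes k}\otimes_RR^\bullet$ is a resolution of $\omega_\G^{\otimes k}$, and the odd groups vanish. So the Bousfield--Kan spectral sequence is concentrated on its zero line and gives $E\simeq\Tot\Otop(x^\bullet)$.
\end{proof}

\section{The Noetherian case}\label{sec:noeth}

The following completes the proof of Theorem \ref{main}.

\begin{prop}\label{noeth}
Let $x=(R,I,\G)$ be formally \'etale, with $R$ and $A_0$ Noetherian. Then $x$ is quasi-\'etale and $\G^\circ$ is Landweber exact.
\end{prop}

\begin{proof}
We first show that $L_{R/\Y}\otimes_RR/I$ is $2$-connective. Let $N$ be a discrete $R/I$-module. A map $\eta\colon L_{R/\Y}\to\Sigma N$ classifies a square-zero extension $R'\to R$ by $N$ over $\Y$. The nullhomotopies of $\eta$ are the sections of this extension over $\Y$.

Lift generators of $I$ to $x_1,\dots,x_r\in R'$, and put $J=(x_1^k,\dots,x_r^k)$. Then $J\cap N$ is the image of the connecting map $H_1(x_1^k,\dots,x_r^k;R)\to N$ in Koszul homology. This map factors through the transition map to $H_1(x_1,\dots,x_r;R)$, which is zero for large $k$ as $R$ is Noetherian \cite[Exp.II, Lm.9]{sga2}. For such $k$ we have $R'=R\times_{R/JR}R'/J$.

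Since $\Y$ is cohesive, the sections in question are the lifts of $R\to R/JR$ to $R'/J$ over $\Y$. These form a contractible space by formal \'etaleness. So $\Map_R(L_{R/\Y},\Sigma N)$ is contractible for all $N$, as required.

Now let $\mathfrak q\supseteq I$ be a prime with residue field $\kappa$, lying over $\mathfrak p\subseteq A_0$. By Corollary \ref{twoconn}, $\LL_x\otimes_R\kappa$ is $2$-connective. By \eqref{KS}, $H_1(L^\alg_{R/A_0}\otimes_R\kappa)=0$. This means that $(A_0)_{\mathfrak p}\to R_{\mathfrak q}$ is formally smooth for the maximal-adic topology, so it is flat with regular closed fibre $\overline R$; see \cite[Ch.2]{mr} and \cite[$0_{\mathrm{IV}}$, Th.19.7.1]{ega}.

The transitivity sequence for $\kappa(\mathfrak p)\to\overline R\to\kappa$ then shows that $L^\alg_{R/A_0}\otimes_R\kappa$ is $1$-truncated. By \eqref{KS} so is $\LL_x\otimes_R\kappa$, which therefore vanishes. A complex over the Noetherian ring $R/I$ with vanishing fibres is zero \cite[Lm.2.12]{neeman}. Hence $x$ is quasi-\'etale.

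For Landweber exactness let $\mathfrak q$ be any maximal ideal, so that $\mathfrak q\supseteq I$. Let $h$ be the height of $\G^\circ$ at $\mathfrak q$, and choose a coordinate over $R_{\mathfrak q}$. Put $T=\overline\kappa[s_1,\dots,s_{h-1}]/(s_1,\dots,s_{h-1})^2$, an $A_0$-algebra through $\overline\kappa$. We have $\G_{\overline\kappa}\simeq\G^\circ_{\overline\kappa}\times(\Q_p/\Z_p)^{n-h}$. By Lubin--Tate theory this has a deformation over $T$ for which $v_1,\dots,v_{h-1}$ generate the maximal ideal.

Formal \'etaleness provides a map $\overline R\to T$ inducing this deformation. So $v_1,\dots,v_{h-1}$ are linearly independent in the cotangent space of $\overline R$, and they form a regular sequence there. By \cite[Cor.\ to Th.22.5]{matsumura} they form a regular sequence in $R_{\mathfrak q}$ whose quotient is flat over $A_0$, and hence $p$-torsion-free. After permuting, $(p,v_1,\dots,v_{h-1})$ is regular in $R_{\mathfrak q}$. As $v_h$ is a unit, Landweber's criterion holds.
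\end{proof}

\begin{proof}[Proof of Corollary \ref{stacks}]
For an affine \'etale hypercover of an affine chart we have $R\simeq\Tot R^\bullet$. By part 5 of Theorem \ref{main}, $\Otop$ is a hypersheaf on the affine charts, and we extend it by right Kan extension. The Noetherian claim is Proposition \ref{noeth}. On affines, the sheaf of \cite{davies} is the completed orientation classifier of a complete connective lift with acyclic cotangent complex. By Lemma \ref{lift}, that lift is canonically our $B$.
\end{proof}

\section{Counterexamples}\label{sec:counter}

In this section $A=\Sph$ and $\mathbf N=\Z[1/p]_{\geq0}$. We write the monoid ring $\Sph[\mathbf N]$ as $\Sph[t^{1/p^\infty}]$.

\subsection{Gabber's monoid}
Let $P_j$ be the pointed monoid of monomials in $y_1,\dots,y_{2^j}$ with exponents in $\mathbf N$, where each monomial having some exponent $\geq1$ is set to zero. Let $P$ be the colimit of the $P_j$ along $y_i\mapsto y_{2i-1}y_{2i}$. The reduced suspension spectrum $\Sph[P]$ is an $\E_\infty$-algebra over $\Sph[\mathbf N]$ through $t\mapsto y_1\cdots y_{2^j}$. We need two facts.
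\begin{itemize}
\item[(G1)] $L^\alg_{\F_p[P]/\F_p}=0$ \cite{bhatt}. Indeed, $\F_p[P_j]$ is the quotient of a perfect ring by the ideal $J_j$ of a regular sequence. So its cotangent complex is $\Sigma J_j/J_j^2$, and $J_j$ maps into $J_{j+1}^2$.
\item[(G2)] As a $\Z[\mathbf N]$-module, $\Z[P_j]$ is a direct sum of modules $\Z[\mathbf N]/t^a$ with $0<a\leq1$. There is one summand for each monomial with smallest exponent zero. The summand $\Z[P_0]=\Z[\mathbf N]/t$ splits off compatibly in $j$, so it is a retract of $\Z[P]$.
\end{itemize}

\subsection{Coloured complexes}
A \emph{coloured complex} is a finite pure simplicial complex $K$ of dimension $r-1$, with vertices coloured by $\{1,\dots,r\}$ so that each simplex has distinct colours. Write $K(S)$ for the set of simplices with colour set $S$, so $K(\varnothing)$ is a point. Write $K_T$ for the subcomplex spanned by the vertices with colours in $T$. The link of the empty simplex is $K$.

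Call $K$ \emph{good} if $\widetilde H_j(\lk\sigma;\Z)=0$ for all nonempty $\sigma$ and all $j<r-|\sigma|-1$. The next lemma is a standard rank selection argument; compare \cite{stanley}.

\begin{lemma}\label{rank}
Let $K$ be good, $\sigma$ a possibly empty simplex, and $T$ a set of colours not occurring in $\sigma$. Then $\widetilde H_j((\lk\sigma)_T;\Z)\simeq\widetilde H_j(\lk\sigma;\Z)$ for $j<|T|-1$. If $\sigma$ is nonempty, these groups vanish.
\end{lemma}

\begin{proof}
We use downward induction on $|\sigma|$. Let $i$ be a colour outside $T$ and $\sigma$. The chain complex of the pair $((\lk\sigma)_{T\cup i},(\lk\sigma)_T)$ is the sum of the suspended augmented chain complexes of $(\lk(\sigma\cup v))_T$, over the vertices $v$ of $\lk\sigma$ of colour $i$. By induction it has no homology below degree $|T|$. Now add the missing colours one at a time.
\end{proof}

\begin{construction}\label{con}
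Let $f\colon K_1\to K_0$ be a colour-preserving map of coloured complexes. For $(d,e)\in\mathbf N^r\times\mathbf N$, let $X_{d,e}$ be $K_0(\supp d)$ if $e=0$, and $K_1(\supp d)$ if $e>0$. Using face maps and $f$, these finite sets depend contravariantly on the support of $(d,e)$.

The function spectra $\Sph^{X_{d,e}}$ thus define a functor from the poset of supports to $\E_\infty$-rings. Equivalently, they define a lax symmetric monoidal functor to spectra for the operation of union \cite[Th.2.4.3.18]{ha}. Hence
\[W=\bigoplus_{d,e}\Sph^{X_{d,e}}\]
is a graded $\E_\infty$-algebra over $\Sph[\mathbf N^{r+1}]=\Sph[t_1^{1/p^\infty},\dots,t_r^{1/p^\infty},u^{1/p^\infty}]$. Put
\[V=W\otimes_{\Sph[\mathbf N]^{\otimes r}}\Sph[P]^{\otimes r},\qquad Q=\pi_0V,\qquad \overline W=W\mm(t_1,\dots,t_r).\]
The inclusion $P_0\to P$ gives a map of $W$-modules $\overline W\to V$.
\end{construction}

\begin{lemma}\label{V}
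\begin{enumerate}
\item $L_{V/\Sph}$ is $(p)$-acyclic.
\item $V\otimes\Z$ is a filtered colimit of direct sums of reduced cochain complexes of the complexes $(\lk\sigma)_T$ in $K_0$ and $K_1$. Each is shifted so that cochains of degree $|T|-1$ lie in degree zero.
\item $\pi_0\overline W$ is a retract of $Q$ as a $\pi_0W$-module.
\item For $e=0,1$, the summand of $\overline W$ of weight $(1,\dots,1,e)$ is $\Sigma^{r-1}DK_e$, where $D$ is the reduced Spanier--Whitehead dual. Multiplication by $u$ from the first summand to the second is dual to $f$.
\end{enumerate}
\end{lemma}

\begin{proof}
The ring $W\otimes\F_p$ is discrete. It is perfect, because Frobenius maps weight $(d,e)$ identically onto weight $(pd,pe)$. Perfect rings have vanishing cotangent complex, so part 1 follows from (G1) and Lemma \ref{compare}. Part 3 follows from (G2).

By (G2), $V\otimes\Z$ is a filtered colimit of sums of Koszul complexes of sequences $(t_1^{a_1},\dots,t_r^{a_r})$ on $W\otimes\Z$. Consider weight $(d,e)$, and let $K$ be $K_0$ or $K_1$ accordingly. If $d_i>a_i$ for some $i$, then the $i$-th edges of the Koszul cube are isomorphisms, and the complex is acyclic in this weight.

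Otherwise put $T=\{i:d_i=a_i\}$ and $S=(\supp d)\setminus T$. We obtain the total cofibre of the cube $T'\mapsto\Z^{K(S\cup T')}$, indexed by $T'\subseteq T$. This is the sum over $\sigma\in K(S)$ of the shifted reduced cochains of $(\lk\sigma)_T$, proving part 2.

The summand in part 4 is the total cofibre of the $r$-cube $S\mapsto\Sph^{K_e(S)}$. So it is dual to the total fibre of $S\mapsto\Sigma^\infty_+K_e(S)$. The homotopy colimit of the sets $K_e(S)$ over nonempty $S$ is the nerve of the face poset of $K_e$, and $K_e(\varnothing)$ is a point. Hence this total fibre is $\Sigma^{1-r}$ of the reduced suspension spectrum of $K_e$, naturally in $K_e$.
\end{proof}

\subsection{The proof of Theorem \ref{counter}}
In both parts we take $R=(Q\otimes\Lambda)^\wedge_p$ for a suitable $f$, with $\G$ pulled back from the universal deformation over $\Lambda$.

\begin{proof}[Proof of part 1]
The map
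\[f\colon\CP^p\to\CP^p,\qquad[z_0:\cdots:z_p]\mapsto[z_0^p:\cdots:z_p^p],\]
is the quotient by a smooth action of the finite group $\mu_p^{p+1}/\mu_p$. It has degree $p^p$, and $f^*\mathscr O(1)=\mathscr O(p)$.

Choose an equivariant triangulation \cite{illman}. Let $K_1$ be its second barycentric subdivision, with each vertex coloured by the dimension of the simplex of which it is the barycentre. The quotient $K_0$ is a simplicial complex triangulating the target \cite[\S III.1]{bredon}, and it inherits the colouring. Both complexes triangulate manifolds, so both are good, with $r=2p+1$. Apply Construction \ref{con}.

\medskip\noindent\emph{The triple is Landweber exact and formally \'etale.}
By Lemma \ref{V}(2), $Q$ is a filtered colimit of sums of the groups $\widetilde H^{|T|-1}((\lk\sigma)_T;\Z)$. The torsion in such a group is that of $\widetilde H_{|T|-2}((\lk\sigma)_T;\Z)$. By Lemma \ref{rank}, the latter is zero or a homology group of $\CP^p$. So $Q$ is torsion-free.

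It follows that $R$ is discrete and $p$-torsion-free, and that $R/p=Q/p\otimes_{\F_p}\Lambda/p$ is flat over $\Lambda/p$. Hence $\G^\circ$ is Landweber exact. By Lemmas \ref{lift}, \ref{padic} and \ref{V}(1), both $\Spec Q\to\Spec\Z$ and $\Spec\Lambda\to\M^\heartsuit$ have the unique lifting property for square-zero extensions of rings in which $p$ is nilpotent. So $(R,(p),\G)$ is formally \'etale.

\medskip\noindent\emph{A nonzero class.}
Let $\rho$ generate the summand $H^{2p}(K_1;\Z)$ of $\pi_0\overline W$ in weight $(1,\dots,1,1)$. In this weight, the quotient of $\pi_0\overline W$ by $(p,u)$ is $\Z/(p,\deg f)=\F_p$. By Lemma \ref{V}(3), $\rho$ is nonzero in $Q/(p,u)$.

Trivialise $\omega$ over $\Lambda$, so that the Hasse invariant $v_1$ is a nonzero element of $\Lambda/p$. Then
\begin{equation}\label{nonzero}
v_1\rho\neq0\qquad\text{in }R/(p,u)=Q/(p,u)\otimes_{\F_p}\Lambda/p.
\end{equation}

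\medskip\noindent\emph{The obstruction.}
Suppose that $F$ exists. Its homotopy groups are $p$-complete, so $F$ is $p$-complete. By Lemmas \ref{lift} and \ref{V}(1), the map $Q\to R=\pi_0F$ lifts to a map of $\E_\infty$-rings $V\to F$.

Restrict this map to the summands of $\overline W$ in Lemma \ref{V}(4). We obtain classes $z_0,z_1\in\widetilde F_{2p}(\CP^p)$, and $W$-linearity gives
\[u\,z_0=f_*z_1.\]
Let $\xi\in\widetilde F^2(\CP^\infty)$ be a complex orientation. On $\CP^p$, the class $\xi^p$ is pulled back from the top cell, so $\langle\xi^p,z_1\rangle=\pm\rho$. We also have $f^*\xi=[p](\xi)\equiv v_1\xi^p$ modulo $(p,\xi^{p+1})$. Therefore, in $\pi_{2p-2}F$,
\[u\,\langle\xi,z_0\rangle=\langle f^*\xi,z_1\rangle\equiv\pm v_1\rho\pmod p.\]
The formal group of $F$ is $\G^\circ$, so this contradicts \eqref{nonzero}.
\end{proof}

\begin{proof}[Proof of part 2]
Let $K_0=K_1=K$ be the barycentric subdivision of a triangulation of the Moore space $S^1\cup_pe^2$, and let $f$ be the identity. For $p=2$ this space is Reisner's example \cite{reisner}. The complex $K$ is pure and its vertex links are connected, so it is good, with $r=3$.

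By Lemma \ref{rank}, each $(\lk\sigma)_T$ other than $K$ itself has free reduced cohomology concentrated in degree $|T|-1$. The reduced cohomology of $K$ is $\Z/p$, in degree $2=|T|-1$. By Lemma \ref{V}, the ring $V\otimes\Z=Q$ is therefore discrete, its torsion is killed by $p$, and it has $\Z/p$ as an additive summand.

Hence $R$ is discrete and has nonzero $p$-torsion. By Lemmas \ref{V}(1) and \ref{compare}, $L^\alg_{Q/\Z}$ is $(p)$-acyclic, and so is $L^\alg_{R/\Lambda}$. The triple $(\Lambda,(p),\G)$ is formally \'etale by Lemma \ref{padic}, so it is quasi-\'etale by Proposition \ref{noeth}. By transitivity, $(R,(p),\G)$ is quasi-\'etale.
\end{proof}

\section{Applications}\label{sec:app}

We keep $A=\Sph$.

\subsection{Barsotti--Tate theories over non-Noetherian rings}
Over an $\F_p$-algebra, the complex $\ell$ of \eqref{KS} is the projective module $\omega_\G\otimes\omega_{\G^\vee}$. It classifies first-order deformations of $\G$, and all nilpotent lifting problems are unobstructed \cite[Th.4.4]{illusie}. Thus a triple is quasi-\'etale exactly when the Kodaira--Spencer map
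\[\omega_\G\otimes\omega_{\G^\vee}\otimes R/I\longrightarrow L^\alg_{R/\Z}\otimes_RR/I\]
is an equivalence.

\begin{prop}
Let $R_0$ be an $\F_p$-algebra such that $L^\alg_{R_0/\F_p}$ is a projective module in degree zero. Let $\G_0$ be a one-dimensional $p$-divisible group of height $n$ over $R_0$ whose Kodaira--Spencer map $\ell\to\Omega_{R_0/\F_p}$ is surjective. Then there is a quasi-\'etale triple $(R,I,\G)$ with $R/I=R_0$ and $\G_{R_0}=\G_0$. In particular, $\G_0$ has a universal deformation which is realised by an even, weakly $2$-periodic $\E_\infty$-ring.
\end{prop}

\begin{proof}
The kernel $N$ of $\ell\to\Omega_{R_0/\F_p}$ is finitely generated projective. Choose a retraction $s\colon\ell\to N$. The hypothesis on $L^\alg$ lets us lift $R_0$ to a $p$-complete, $p$-torsion-free ring $R_1$, and we lift $N$ to a finitely generated projective $R_1$-module $N_1$.

Let $R$ be the completion of $\mathrm{Sym}_{R_1}N_1$ at $I=(p,N_1)$, an ideal locally generated by a regular sequence. Then $L^\alg_{R/\Z}\otimes_RR_0\simeq\Omega_{R_0/\F_p}\oplus N$. Deform $\G_0$ over $R_0\oplus N$ using $s$, and lift the result to $R$. The Kodaira--Spencer map is the isomorphism $\ell\to\Omega_{R_0/\F_p}\oplus N$, and Theorem \ref{main} applies.
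\end{proof}

The hypothesis on $R_0$ holds for the ring of continuous functions from a profinite set to $\F_q((s))$, as this ring is flat and relatively perfect over $\F_p[s]$. Such rings motivate \cite{bmr}; we do not discuss the solid structures constructed there. By (G1), the hypothesis also holds for the nonreduced ring $\F_p[P]$.

\subsection{The moduli stack of oriented $p$-divisible groups}
It is suggested in the introduction of \cite{davies} that $\Otop$ should be regarded as a structure sheaf for the stack $\M^{\mathrm{or}}$ of oriented $p$-divisible groups over $p$-complete $\E_\infty$-rings. The cover of \S\ref{sec:cover} makes this precise.

\begin{prop}
The map $\Spec E_n\to\M^{\mathrm{or}}$ is affine and $p$-completely faithfully flat. Its \v Cech nerve consists of even, weakly $2$-periodic $\E_\infty$-rings. On $\pi_0$ it is the $p$-completed \v Cech nerve of $\Spec\Lambda\to\M^\heartsuit$.
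\end{prop}

\begin{proof}
We have $\Spec E_n=\Spec\wL\times_\M\M^{\mathrm{or}}$ on $p$-complete rings. So the base change to a point $\Spec F\to\M^{\mathrm{or}}$ is represented by the $p$-completion of $F\otimes_{\tau_{\geq0}F}(\tau_{\geq0}F)^\natural$, and Proposition \ref{cover} gives the first claim. The \v Cech nerve is the cosimplicial ring $E^\bullet$ computed in Step 1 of the proof of Proposition \ref{even}.
\end{proof}

\end{document}
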